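# The Lie algebras generated by Kähler classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 𝔰𝔩(2)-triples attached to a set of Kähler classes generate a graded semisimple Lie algebra. We determine all graded Lie algebras that the Hodge–Riemann relations allow. The classical ones are described by explicit conditions on a partition, and there are exactly 22 exceptional ones. If the grading is forgotten, a semisimple Lie algebra arises if and only if it has no factor 𝔰𝔩(3), 𝔰𝔩(5) or 𝔰𝔩(7). We realize every other simple Lie algebra, except possibly $E_7$ and $E_8$, as a factor on a projective manifold.

**Contents.** Introduction. 1. Polarized Lefschetz pairs. 2. Pairs of classical type I: constructions. 3. Pairs of classical type II: obstructions. 4. Pairs of exceptional type. 5. Geometric examples.

## Introduction

Let $X$ be a compact Kähler manifold. By the hard Lefschetz theorem, every Kähler class belongs to an $\mathfrak{sl}(2)$-triple $(e,h,f)$ of operators on the complex cohomology $H(X)$, where $h$ records the degree. Looijenga and Lunts [LL] proved that any nonempty set of these triples generates a semisimple Lie algebra $\mathfrak g$. Their argument uses only the Hodge–Riemann relations. Our purpose is to find everything that these relations imply about the pair $(\mathfrak g,h)$.

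A classification was one of the stated aims of [LL]. That paper lists the pairs of Jordan type (2.6) and gives necessary conditions on $h$ (1.15–1.17). It also restricts the Frobenius modules of classical type (6.8). It leaves open which of the surviving pairs occur. Later work has computed $\mathfrak g$ for particular spaces, such as many Schubert varieties [Patimo]. Closely related linear algebra governs degenerations of Hodge structures; see [Robles] and [Brosnan–Pearlstein–Robles]. We know of no earlier classification beyond the Jordan type.

Theorem (1.6) gives the complete list. It has a simple consequence: *the Lie algebras of polarized Lefschetz modules are exactly the semisimple Lie algebras without a factor $\mathfrak{sl}(3)$, $\mathfrak{sl}(5)$ or $\mathfrak{sl}(7)$.* In particular, these three never occur as factors of the Néron–Severi, Kähler or total Lie algebra of a manifold. Every other classical simple Lie algebra is a factor of a Néron–Severi Lie algebra. The algebras $G_2$, $F_4$ and $E_6$ occur for suitable sets of ample classes on a sixfold.

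Two things are not done here. We do not realize $E_7$ or $E_8$, nor every permitted grading, on a manifold. We also do not classify Lefschetz pairs without a polarization; example (1.8) shows that the answer there is different.

Section 1 states the theorem and collects some general tools. In section 2 we translate the classical case into a problem on commuting block tridiagonal matrices and construct the pairs on the list. Section 3 excludes the others. Section 4 treats the exceptional Lie algebras, and section 5 contains the geometric examples.

## 1. Polarized Lefschetz pairs

**(1.1)** Lie algebras are complex unless we say otherwise, and $V(k)$ is the irreducible $\mathfrak{sl}(2)$-module of dimension $k+1$.

Let $M$ be a finite dimensional graded complex vector space with degree operator $h$. Let $\Phi$ be a nondegenerate Hermitian form which pairs $M_k$ with $M_{-k}$ only. Let $\mathfrak a$ be a real vector space of commuting selfadjoint operators of degree 2. We call $M$ a *polarized Lefschetz module* if some $e\in\mathfrak a$ belongs to an $\mathfrak{sl}(2)$-triple $(e,h,f)$ with
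$$(-1)^{\lfloor k/2\rfloor}\Phi(e^kp,p)>0\quad\text{for all nonzero primitive }p\in M_{-k}.$$
This is the setting of [LL, (1.6)], with the Hodge–Riemann signs prescribed. The triples $(a,h,f_a)$ with $a\in\mathfrak a$ generate a Lie algebra $\mathfrak g(\mathfrak a,M)$.

For $M=H(X)$ take $\Phi(\alpha,\beta)=\pm\int J\alpha\cup\bar\beta$, where $J$ is the Weil operator. For $\mathfrak a$ one may take any space of real $(1,1)$-classes containing a Kähler class. The choice $\mathfrak a=\{\alpha\in H^2(X):J\bar\alpha=\alpha\}$ gives the total Lie algebra.

**(1.2)** Let $\mathfrak g$ be semisimple and let $\mathfrak s\subset\mathfrak g$ be spanned by a triple $(e,h,f)$ for which $\operatorname{ad}h$ has even eigenvalues. Choose a compact real form $\{z^*=-z\}$ with $e^*=f$. It is unique up to the centralizer of $\mathfrak s$. Let $\mathfrak c$ be the centralizer of $\mathfrak s$ in this form and $C$ the corresponding compact connected group. Put
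$$W=\{a\in\mathfrak g_2:\ [e,a]=0,\ [a,f]^*=[a,f]\}.$$
This is a real form of the space of highest weight vectors of weight 2.

For $\mathfrak a\subset W$, let $\langle\mathfrak a\rangle$ be the subalgebra generated by $\mathfrak s$ and $\mathfrak a$. It is $*$-stable and perfect, hence semisimple. We call $(\mathfrak g,h)$ *polarizable* if $\langle\mathfrak a\rangle=\mathfrak g$ for some abelian subspace $\mathfrak a\subset W$. We always take $e\in\mathfrak a$. Note that $\mathbb Re+\mathbb Ra$ is abelian for every $a\in W$.

**(1.3) Lemma.** *The pairs $(\mathfrak g(\mathfrak a,M),h)$ of polarized Lefschetz modules are exactly the polarizable pairs. A pair is polarizable if and only if its simple factors are.*

*Proof.* Let $w$ be the Weyl element of $SL(2)$ acting on $M$, multiplied on $M_k$ by $\pm(-1)^{\lfloor k/2\rfloor}$, with a sign depending only on the parity of $k$. For the right signs, the inequalities in (1.1) say that $\Phi(x,wy)$ is an inner product, with $e^*=f$. This is Weil's formula for the star operator.

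Conjugation by $w$ is $-1$ on the zero weight space of each $V(2)$ in $\mathfrak{gl}(M)$. So a degree 2 operator $a$ commuting with $e$ is $\Phi$-selfadjoint precisely when $[a,f]^*=[a,f]$. Thus $\langle\mathfrak a\rangle$ is $*$-stable and semisimple. A semisimple subalgebra containing $h$ and $a$ contains $f_a$ (see [Patimo, §1]), so $\langle\mathfrak a\rangle=\mathfrak g(\mathfrak a,M)$.

Conversely, the same formula defines $\Phi$ on any faithful module of a polarizable pair. For the last assertion, take projections or direct sums of the spaces $\mathfrak a$. ∎

The elements $e,h,f$ and $W$ lie in a real form $\mathfrak g_{\mathbb R}$. It is the one that preserves $\Phi$ twisted by the sign $(-1)^{\lfloor k/2\rfloor}$ on $M_k$.

For a $*$-stable $\mathfrak s$-submodule $N\subset\mathfrak g$, let $m_k(N)$ be the multiplicity of $V(k)$. Put $\mu(N)=m_2(N)-m_0(N)$ and $W(N)=W\cap N$. A simple pair is of *Jordan type* if it has only the degrees $-2,0,2$. Such a pair is polarizable: take $\mathfrak a=W$.

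**(1.4) Lemma.** *Let $\mathfrak g$ be simple.*

1. *If $a\in W$ is close enough to $a_0\in W$, then $\langle a\rangle$ contains a $C$-conjugate of $\langle a_0\rangle$.*
2. *If $\mathfrak k=\langle a_0\rangle$ is a maximal subalgebra with $\mu(\mathfrak k)<\mu(\mathfrak g)$, then $\mathfrak g=\langle a\rangle$ for some $a\in W$.*
3. *Let $\mathfrak k\supset\mathfrak s$ be a proper $*$-stable subalgebra and $\mathfrak m=\mathfrak k^\perp$. Suppose that $W(\mathfrak m)\subset[\mathfrak c,a_0]$ for some $a_0\in W(\mathfrak k)$. Suppose also that $\operatorname{ad}a$ is injective on $W(\mathfrak m)$ for all $a\in W(\mathfrak k)\setminus\mathbb Re$. Then $(\mathfrak g,h)$ is not polarizable.*
4. *A polarizable pair with $m_2(\mathfrak g)\le2$ is of Jordan type.*

*Proof.* (1) A compact Lie algebra has finitely many conjugacy classes of semisimple subalgebras. So the $*$-stable semisimple $\mathfrak l\supset\mathfrak s$ form finitely many $C$-classes. Each set $C\cdot W(\mathfrak l)$ is closed. Remove from $W$ those that miss $a_0$.

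(2) The set $C\cdot W(\mathfrak k)$ has dimension at most $m_2(\mathfrak k)+m_0(\mathfrak g)-m_0(\mathfrak k)<\dim W$. Take $a$ outside it and close to $a_0$.

(3) On any $C$-orbit in $W$, a point maximizing the inner product with $a_0$ is orthogonal to $[\mathfrak c,a_0]$, so it lies in $W(\mathfrak k)$. Hence an abelian $\mathfrak a\ne\mathbb Re$ may be assumed to contain some $a\in W(\mathfrak k)\setminus\mathbb Re$. The $\mathfrak m$-component of any $b\in\mathfrak a$ commutes with $a$ and therefore vanishes.

(4) Here $W$ is abelian, so the summands $V(0)$ and $V(2)$ of $\mathfrak g$ form a subalgebra. ∎

**(1.5)** Let $\mathfrak g$ be $\mathfrak{sl}(V)$, $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$. The $\mathfrak s$-summands of $V$ are among the $V(n_i)$ with $n_i=n-2i$, $0\le i\le r$, and we choose $n,r$ so that the first and last occur. Define a division algebra $\mathbb D$ and a number $\delta$ as follows.

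| $\mathfrak g$ | $\mathbb D$ | $\delta$ |
|---|---|---|
| orthogonal with $n$ even, or symplectic with $n$ odd | $\mathbb R$ | 0 |
| special linear | $\mathbb C$ | 1 |
| orthogonal with $n$ odd, or symplectic with $n$ even | $\mathbb H$ | 2 |

Let $p_i$ be the multiplicity of $V(n_i)$, halved if $\mathbb D=\mathbb H$. Put
$$\beta(p_0,\dots,p_r)=\sum_{i<r}(p_i-1)(p_{i+1}-1)+\sum_{0<i<r}(p_i-1).$$

For exceptional $\mathfrak g$ we name the orbit of $e$ by its Bala–Carter label. We add in braces the simple roots on which $h$ equals 2, in Bourbaki's numbering.

**(1.6) Theorem.** *A simple pair $(\mathfrak g,h)$ of classical type is polarizable if and only if it is of Jordan type, or $r\ge1$, all $p_i$ are positive and one of the following holds:*

- *(i) $n_r\ge1$ and $\beta(p_0,\dots,p_r)\ge\delta$;*
- *(ii) $n_r=1$ and $p_r\ge3$;*
- *(iii) $n_r=0$, $r=1$, and either $\mathbb D=\mathbb R$ or $p_0,p_1\ge2$;*
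- *(iv) $n_r=0$, $r\ge2$, $p_r\le p_{r-1}$ and $\beta(p_0,\dots,p_{r-1},1)\ge\delta$;*
- *(v) $n_r=0$, $r\ge2$, $p_{r-1}\ge2$ and $\beta(p_0,\dots,p_{r-2},1)+p_{r-1}-1\ge\delta$.*

*The polarizable pairs of exceptional type are the following 22.*

| $\mathfrak g$ | orbits |
|---|---|
| $G_2$ | $G_2(a_1)$ {2} |
| $F_4$ | $A_2$ {1}, $F_4(a_3)$ {2}, $F_4(a_2)$ {2,4} |
| $E_6$ | $A_2$ {2}, $D_4(a_1)$ {4} |
| $E_7$ | $(3A_1)''$ {7}, $A_2$ {1}, $2A_2$ {6}, $A_2+3A_1$ {2}, $A_3+A_2+A_1$ {5}, $E_7(a_5)$ {4,7}, $E_7(a_4)$ {1,4,7} |
| $E_8$ | $A_2$ {8}, $2A_2$ {1}, $D_4(a_1)+A_2$ {2}, $A_4+A_2$ {6}, $E_8(a_7)$ {5}, $D_5+A_2$ {5,8}, $E_8(b_6)$ {4,8}, $E_8(a_6)$ {4,7}, $E_8(a_5)$ {1,4,7} |

The proof occupies sections 2–4.

**(1.7) Corollary.** *A semisimple Lie algebra is the Lie algebra of a polarized Lefschetz module if and only if it has no factor $\mathfrak{sl}(3)$, $\mathfrak{sl}(5)$ or $\mathfrak{sl}(7)$.*

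*Proof.* All five exceptional algebras appear in the table. The classical ones have a grading of Jordan type, except $\mathfrak{sl}(m)$ with $m$ odd. For $m\ge9$ the partition $(3^2,1^{m-6})$ satisfies (iii). For $m=3,5,7$ the candidates are $(m)$, $(3,1^2)$, $(3,1^4)$, $(3^2,1)$ and $(5,1^2)$. None is on the list. ∎

**(1.8) Example.** The polarization cannot be dropped. Let $L,L'$ be planes and $\mathfrak a=\operatorname{Hom}(L,L')$. Truncate the $\mathfrak a$-module $\operatorname{Sym}^4(L\oplus L')$ to its three middle degrees. This gives a module $V$ with the Lefschetz property and graded dimensions $8,9,8$.

The Lie algebra $\mathfrak l$ generated by its triples is normalized by $SL(L)\times SL(L')$, which acts irreducibly in each degree. So any canonically defined $\mathfrak l$-submodule is $0$ or $V$. Apply this to the socle, and then to the sum of the irreducible summands without a $V(0)$. It follows that $V$ is irreducible.

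The module is not selfdual, for a selfduality would be equivariant under $SL(L)\times SL(L')$. It is not a tensor product, since both factors would have degrees $\pm1$ and hence even dimension. The only simple Lie algebra with a non-selfdual irreducible module of dimension 25 is $\mathfrak{sl}(25)$. So $\mathfrak{sl}(25)$ with the partition $(3^8,1)$ is a Lefschetz pair in the sense of [LL]. By (1.6) it is not polarizable.

## 2. Pairs of classical type I: constructions

**(2.1)** We keep the notation of (1.5) and polarize $V$ as in (1.3). In the orthogonal and symplectic cases, comparing $\Phi$ with the bilinear form gives $V$ a real or quaternionic structure. In all cases $\mathfrak g_{\mathbb R}$ is the special unitary Lie algebra of a Hermitian or skew-Hermitian $\mathbb D$-space
$$V_{\mathbb D}=\bigoplus_iV(n_i)_{\mathbb R}\otimes P_i .$$
Here $P_i$ has dimension $p_i$ and carries the positive form $\pm\Phi(e^{n_i}p,p')$, which we write $\langle p,p'\rangle$.

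An element $a\in W$ is determined by its values on primitive vectors:
$$a\,p=u_a^ip+e\,x_a^ip-e^2u_a^{i-1\,*}p\qquad(p\in P_i).$$
The maps $u_a^i:P_i\to P_{i+1}$ and the Hermitian operators $x_a^i$ on $P_i$ are arbitrary, except that $x^r_a$ is absent if $n_r=0$.

Setting $e=1$ gives a block tridiagonal matrix $T_a$ on $P=\bigoplus P_i$. It is selfadjoint for the indefinite form $\bigoplus(-1)^i\langle\,,\rangle$. Since $e^{n_j+1}$ kills $P_j$, we have $[a,b]=0$ precisely when the blocks of $[T_a,T_b]$ between $P_i$ and $P_j$ vanish for $n_i+n_j\ge4$. Explicitly:

- **(R0)** $[x^i_a,x^i_b]=u_a^{i*}u_b^i-u_b^{i*}u_a^i+u_a^{i-1}u_b^{i-1\,*}-u_b^{i-1}u_a^{i-1\,*}$, if $n_i\ge2$;
- **(R1)** $x_a^{i+1}u_b^i+u_a^ix_b^i$ is symmetric in $a,b$, if $n_{i+1}\ge1$;
- **(R2)** $u_a^{i+1}u_b^i$ is symmetric in $a,b$.

We say that $\mathfrak a$ is *defined over* a subfield of $\mathbb D$ if the $T_a$ have entries in it for some graded orthonormal basis. We call $\mathfrak a$ *full* if it leaves no proper nonzero graded subspace invariant and is not defined over a proper subfield. If $\dim V>2$, fullness is necessary for $\langle\mathfrak a\rangle=\mathfrak g$.

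Fullness forces all $p_i$ to be positive. If $r=0$ and $n\ge2$, the $x_a^0$ commute, so that $p_0=1$ and $\mathfrak g=\mathfrak s$. The case $r=0$, $n=1$ is of Jordan type. From now on $r\ge1$.

Fix a graded orthonormal basis of $P$. Let $I$ be the set of its members in the $P_i$ with $n_i>0$. Let $a_0\in W$ be diagonal with distinct entries on $I$.

**(2.2) Proposition.** *Suppose $|I|\ge2$. If $\mathfrak a$ is full and contains an element close enough to $a_0$, then $\langle\mathfrak a\rangle=\mathfrak g$.*

*Proof.* Write $V_{\mathbb D}=Q\oplus\bigoplus_{j\in I}V_j\otimes\mathbb D$, with $Q$ a trivial $\mathfrak s$-module. By a Vandermonde argument, $\langle a_0\rangle$ is the product of the copies $\mathfrak s_j$ of $\mathfrak{sl}(2)$ acting on the $V_j$. By (1.4)(1) we may assume that $\langle\mathfrak a\rangle$ contains this product.

Then $\mathfrak l=\langle\mathfrak a\rangle\cap\mathfrak g_{\mathbb R}$ decomposes according to which $\mathfrak s_j$ act nontrivially. The pieces are a trivial part $\mathfrak l^0$, parts $\mathfrak l^j\subset\operatorname{End}(V_j\otimes\mathbb D)\oplus V_j\otimes Q$, and parts $\mathfrak l^{jk}=V_j\otimes V_k\otimes\mathbb D_{jk}$, where $\mathbb D_{jk}$ is a real subspace of $\mathbb D$.

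Join $j$ to $k$ if $\mathbb D_{jk}\ne0$. Let $Q_j\subset Q$ be the span of the $Q$-components of $\mathfrak l^j$. It is $\mathfrak l^0$-stable. If $j$ and $k$ are not joined, then $[\mathfrak l^j,\mathfrak l^k]=0$ and so $Q_j\perp Q_k$. A connected component of the graph therefore gives an invariant subspace $\sum(V_j\otimes\mathbb D+Q_j)$. By fullness the graph is connected and $Q=\sum Q_j$.

Rescale the basis so that $1\in\mathbb D_{jk}$ along a spanning tree. We have $\mathbb D_{jk}\mathbb D_{kl}\subset\mathbb D_{jl}$ for distinct indices, so all $\mathbb D_{jk}$ equal one subalgebra $\mathbb D'$. If $|I|=2$, triple brackets in $\mathfrak l^{jk}$ give the same conclusion.

Now bracket $\mathfrak l^j$ with $\mathfrak l^{jk}$. This shows that the diagonal components of $\mathfrak l^j$ have entries in $\mathbb D'$. It also shows that the other components lie in $V_j\otimes Q'$, where $Q'=\{q:V_k\otimes q\subset\mathfrak l\}$ is independent of $k$. The space $Q'$ is stable under $\mathbb D'$, and its inner products lie in $\mathbb D'$.

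The $\mathfrak l^j$ and $\mathfrak l^{jk}$ generate $\mathfrak l$. Hence $\mathfrak a$ is defined over $\mathbb D'$, so that $\mathbb D'=\mathbb D$ and $Q'=Q$. Thus $\mathfrak l$ contains all off-diagonal blocks, and these generate $\mathfrak g_{\mathbb R}$. ∎

**(2.3)** We now prove that (i)–(v) are sufficient. Form the graph in which every basis vector of $P_i$ is joined to every basis vector of $P_{i+1}$. Its first Betti number is $\beta(p_0,\dots,p_r)$.

If this number is at least $\delta$, give $\delta$ edges outside a spanning tree distinct imaginary units as labels, and label all other edges 1. Let $a$ have diagonal part $a_0$, and let the entries of the $u_a^i$ be the labels times a small $\epsilon>0$.

Let $A$ be the real algebra generated by the blocks of the $T_b$, $b\in\mathfrak a$, and the projections onto the $P_i$. It contains the projections onto the vertices in $I$. If it contains those onto all vertices, then $A=\operatorname{End}_{\mathbb D}(P)$ and $\mathfrak a$ is full.

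*Case (i).* Take $\mathfrak a=\mathbb Re+\mathbb Ra$.

*Case (ii).* If $p_{r-1}\ge2$, we are in case (i). Otherwise take all labels equal to 1. Add to $\mathfrak a$ every $b$ whose only block is an $x_b^r$ that kills the line $\operatorname{im}u_a^{r-1}$. The relations hold because (R0) is not required for $i=r$. The Hermitian operators on a space of dimension $p_r-1\ge2$ generate its endomorphism algebra, so $\mathfrak a$ is full.

*Case (iv).* Start with the element $a$ for $(p_0,\dots,p_{r-1},1)$ and perturb $u_a^{r-1}$ to a surjection onto $P_r$. The Gram matrix $u_a^{r-1\,*}u_a^{r-1}$ changes little. So $A$ still contains $\operatorname{End}_{\mathbb D}(P_0\oplus\dots\oplus P_{r-1})$, and hence everything.

*Case (v).* Let $\zeta_1,\zeta_2,\dots$ be an orthonormal basis of $P_r$. Take $u_a^{r-2}=\xi\eta^*$ and $u_a^{r-1}=\zeta_1\omega_1^*$ of rank one. On $P_0\oplus\dots\oplus P_{r-1}$ the algebra $A$ is then that of the graph for $(p_0,\dots,p_{r-2},1,p_{r-1},1)$. This graph has Betti number $\beta(p_0,\dots,p_{r-2},1)+p_{r-1}-1$, so it can be labelled as above. For each $k\ge2$ add an element $b_k$ whose only block is $u^{r-1}_{b_k}=\zeta_k\omega_k^*$, with $0\ne\omega_k\perp\xi$. The relations hold and $\mathfrak a$ is full.

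*Case (iii).* If $p_0=1$, the pair is of Jordan type. Otherwise use $a$ and the $b_k$ as in (v), now with no restriction on the $\omega_k$. This succeeds if $\beta(p_0,p_1)\ge\delta$.

There remains $\mathbb D=\mathbb H$ with $p_0=p_1=2$. Take $u_a$ small and invertible. Choose Hermitian matrices $x_b$ and $S$, and define $u_b$ by $u_a^*u_b=S+\frac12[x_a,x_b]$. Then (R0) holds. Arrange that $u_a^*u_a$, $x_b$ and $S$ have off-diagonal entries proportional to $1$, $i$ and $j$. Then $\mathfrak a$ is full. ∎

The argument for (iv) also applies to $r=1$ when $\mathbb D=\mathbb R$. We record this for section 4.

**(2.4) Corollary.** *Let $\mathbb D=\mathbb R$, $r\ge1$, $|I|\ge2$ and all $p_i>0$. If $n_r>0$ or $p_r\le p_{r-1}$, then $\mathfrak g=\langle a\rangle$ for some $a\in W$.*

## 3. Pairs of classical type II: obstructions

**(3.1)** The sequences $(p_0,\dots,p_r)$ of positive integers not covered by (i)–(v) are among the following.

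- (A) $n_r=0$, $r\ge2$ and $p_{r-1}=1<p_r$.
- (B) $\mathbb D\ne\mathbb R$ and $\beta=0$, that is, $(p,1,\dots,1,q)$, with $p=1$ or $q=1$ if $r=1$.
- (C) $\mathbb D=\mathbb H$, and exactly one interior entry differs from 1. It equals 2 and both its neighbours equal 1.
- (D) $\mathbb D=\mathbb H$, $n_r=0$, and the sequence is either $(p,1,\dots,1,2,q)$ with $p_{r-2}=1$, or $(p,2,q)$ with $p\ge2$, $q\ge3$.
- (E) $\mathbb D=\mathbb H$, $n_r\ge1$, and the sequence is $(2,2)$.

In (B) and (C) we have $p_r\le2$ if $n_r=1$. We assume that $\langle\mathfrak a\rangle=\mathfrak g$ with $\mathfrak a$ abelian, so that $\mathfrak a$ is full, and derive a contradiction.

Suppose $n_r=0$. Then $P_r$ is spanned by the images of the $u_b^{r-1}$. If some $u_a^{r-2}$ is onto, (R2) puts all these images inside that of $u_a^{r-1}$, so $p_r\le p_{r-1}$. This excludes (A). In the second part of (D) it shows that every $u_a^0$ has rank at most one.

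The next lemma resembles the classical deduction of the Codazzi equation from the Gauss equation.

**(3.2) Lemma.** *Let Hermitian operators $x_a$ and vectors $v_a$ in a positive definite $\mathbb D$-space depend linearly on $a\in\mathfrak a$, with*
$$[x_a,x_b]=v_av_b^*-v_bv_a^*.$$
*Put $U=\{v_a\}$ and $\omega_{ab}=x_av_b-x_bv_a$. Then the inner products on $U$ are real. The numbers $\langle v_a,x_{b_1}\cdots x_{b_k}v_c\rangle$ all lie in one commutative subfield. They are real if $\dim U\ne3$, or if all $\omega_{ab}$ lie in $U$.*

*Proof.* Compress the relation to an eigenspace of $x_a$. The left side becomes zero, so the components of $v_a$ and $v_c$ in that eigenspace are linearly dependent over $\mathbb R$. Hence
$$\langle v_a,x_a^kv_c\rangle\in\mathbb R\quad\text{for all }k\ge0.\tag{a}$$

We use induction on $k$. Let $\phi_k(a;b_1,\dots,b_k;c)$ be the imaginary part of our number. If the shorter ones are real, then $\phi_k$ is symmetric in the $b_i$ and skew in $a,c$.

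If $\dim U\le2$, then $\phi_k=\det(v_a,v_c)\,g(b_1,\dots,b_k)$, and (a) gives $g=0$. If all $\omega_{ab}$ lie in $U$, then $\phi_k$ is also symmetric in $b_k,c$, and therefore zero.

Now let $\dim U\ge3$. The Jacobi identity gives
$$\sum_{\rm cyclic}(\omega_{ab}v_c^*+v_c\omega_{ab}^*)=0.\tag{b}$$
So $\omega_{ab}$ lies in the $\mathbb D$-span of $v_a,v_b,v_c$ whenever these are independent. By (a), $\phi_1$ is an alternating form on $U$, and $\operatorname{Im}\langle v_c,\omega_{ab}\rangle=2\phi_1(c;a;b)$.

If $\dim U\ge4$, varying $c$ puts $\omega_{ab}$ in the span of $v_a,v_b$. Then $\phi_1=0$ and $\omega_{ab}\in U$. If $\dim U=3$, the values of $\phi_1$ generate a commutative subfield, and $\omega_{ab}$ lies in the span of $U$ over it. We then run the same induction modulo that subfield. ∎

**(3.3)** *Case (B) with sequence $(p,1)$ and $n=2$.* Apply (3.2) to $P_0$, which is generated under the $x_a$ by the vectors $v_a=u_a^*(1)$. Fullness leaves only $\mathbb D=\mathbb C$, $\dim U=3$ and $\phi_1\ne0$.

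Choose $a_1,a_2,a_3$ with $v_1,v_2,v_3$ orthonormal. If $v_b=0$, then $x_b$ commutes with all $x_a$ and all $v_jv_k^*-v_kv_j^*$, so it is a scalar. Thus $e,a_1,a_2,a_3$ span $\mathfrak a$.

By (b), the operator $\sum_{\rm cyclic}\omega_{jk}v_l^*$ on $\mathbb CU$ is skew-Hermitian. Its imaginary part is a scalar, since $\phi_1$ is alternating. Its real part is removed by adding multiples of $e$ to the $a_j$. So
$$\omega_{jk}=i\theta v_l\quad\text{for cyclic }(j,k,l),\qquad\theta\in\mathbb R\setminus\{0\}.$$

Since $\sum_{\rm cyclic}x_l\omega_{jk}=\sum_{\rm cyclic}[x_l,x_j]v_k=0$, we have $\sum x_jv_j=0$. Direct substitution now shows that $\sum x_j^2-\sum v_jv_j^*$ commutes with each $x_k$ and equals $\theta^2-3$ on $U$. It therefore equals $\theta^2-3$ on $P_0$.

Consequently $\sum_{j,k}\|x_jv_k\|^2=3\theta^2-6$. The part of $x_jv_k$ that is skew in $j,k$ contributes $\frac32\theta^2$. Hence $\theta^2\ge4$, with equality only if the symmetric part vanishes.

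Let $\sigma_j$ be the Pauli matrices. Put $\Delta=\sum\sigma_j\otimes x_j$ and $\psi=\sum\sigma_j\otimes v_j:\mathbb C^2\to\mathbb C^2\otimes P_0$. Then
$$\Delta\psi=-\theta\psi,\qquad\Delta^2=\theta^2-3+\psi\psi^*.$$
So $\Delta$ has the eigenvalue $-\theta$ twice, and its other $2p-2$ eigenvalues are $\pm\sqrt{\theta^2-3}$. As $\Delta$ has trace zero, $2|\theta|/\sqrt{\theta^2-3}$ is an even integer. It lies in $(2,4]$, so $\theta^2=4$. Therefore $x_jv_k=\frac12\omega_{jk}$ and $p=3$, and the module is unique up to isomorphism.

The module $\operatorname{Sym}^2\mathbb C^4$ of the Jordan pair $\mathfrak{sl}(4)$ has sequence $(3,1)$. It is irreducible and not selfdual, so it is this one. Hence $\langle\mathfrak a\rangle=\mathfrak{sl}(4)\ne\mathfrak{sl}(10)$.

**(3.4)** *The rest of (B).* We pass from $P_0$ to $P_r$, choosing bases along the way.

If $p_1=1$, we may now assume $n_1\ge1$. Then (3.2) applies to $P_0$, and (R1) gives $\omega_{ab}\in U$. So the blocks on $P_0\oplus P_1$ can be made real.

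Next let $i<r$ be an index with $p_i=1$ such that all $u_a^{i-1}u_b^{i-1\,*}$ are real. (This is no condition if $i=0$.) By (R0), the vectors $v_a=u_a^i(1)\in P_{i+1}$ have real inner products. Let $U$ be their real span and write $x_a=x_a^{i+1}$. If $n_{i+1}\ge1$, then (R1) gives $\omega_{ab}\in U$.

The $v_a$ and $x_a$ can be made real in each of the following situations.

- $p_{i+1}=1$ or $n_{i+1}=0$. This is clear, and in the first case we can continue from $i+1$.
- $i+1=r$ and $n_r\ge2$. Apply (3.2).
- $p_{i+1}=2$, $n_{i+1}\ge1$ and $\dim U=2$. The form $\operatorname{Im}\langle v_c,x_av_b\rangle$ is symmetric in $a,b$ and skew in $b,c$, hence zero.
- $p_{i+1}=2$, $n_{i+1}\ge1$ and $v_a=\ell(a)\epsilon_1$ for a real linear form $\ell$. For $b\in\ker\ell$, (R1) makes $\epsilon_1$ an eigenvector of $x_b$. So there is just one off-diagonal entry, which becomes real for a suitable second basis vector $\epsilon_2$.

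In case (B), $\mathfrak a$ is thus defined over $\mathbb R$, a contradiction.

**(3.5)** *Case (C) and the first part of (D).* We follow (3.4) until we reach $p_{i+1}=2$ with $i+1<r$. Put $w_a=u_a^{i+1}$. By (R0), the matrices $w_a^*w_b-w_b^*w_a$ are real.

If $\dim U=2$, consider $\operatorname{Im}\langle w_av_c,w_bv_d\rangle$. It is symmetric in $a,b$ by what we just saw, and in $a,c$ and $b,d$ by (R2). So it is totally symmetric. It changes sign when the two pairs are exchanged, and hence vanishes.

If $\dim U=1$, fix $a$ with $\ell(a)=1$. For $b\in\ker\ell$, (R2) gives $w_b\epsilon_1=0$. The vectors $w_a\epsilon_1$, $w_a\epsilon_2$ and $w_b\epsilon_2$ $(b\in\ker\ell)$ have real inner products, with the possible exception of $\langle w_a\epsilon_1,w_a\epsilon_2\rangle$.

In both cases the $w_a$ can be written over one copy of $\mathbb C$. This settles the first part of (D). If $p_{i+2}=1$, the same inner products show that all $w_aw_b^*$ are real, so that (3.4) resumes at $i+2$. Hence in case (C), too, $\mathfrak a$ is defined over $\mathbb C$.

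**(3.6)** *The second part of (D), and (E) when all $u_a=u_a^0$ have rank at most one.* A linear space of maps of rank at most one has a common image or a common kernel.

Suppose $u_a=\xi\eta_a^*$. By (3.2) the $\eta_a$ have real inner products. If two were independent, (R1) would make $\xi$ an eigenvector of all $x_a^1$, and (R2) would give $u_a^1\xi=0$. Then $P_0+\xi\mathbb H$ would be invariant.

Suppose $u_a=\xi_a\eta^*$. Compressing (R0) to the eigenspaces of $x_a^0$ shows that the $\xi_a$ have real inner products. If two were independent, (R1) would make $\eta^\perp\subset P_0$ invariant.

Therefore $u_a=\ell(a)\xi\eta^*$. The $x_a^0$ now commute, so they and $\eta$ can be made real. For $b\in\ker\ell$, (R1) makes $\xi$ an eigenvector of $x_b^1$. This is the situation $\dim U=1$ of (3.4) and (3.5). So $\mathfrak a$ is defined over $\mathbb C$.

**(3.7)** *Case (E) when $u_a$ is invertible for general $a$.* We use the indefinite form $(\,,)$ on $P$, which has signature $(2,2)$. The relations say that $[T_a,T_b]$ kills $P_0$ and takes values in $P_1$.

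A single $T_a$ is defined over $\mathbb C$: after diagonalizing $x_a^0$ and $x_a^1$, the graph of (2.3) has just one cycle. As a complex $4\times4$ matrix, $T_a$ has a real characteristic polynomial.

*First suppose that $T=T_a$ is a cyclic matrix for some $a$ with $u_a$ invertible.* Write $T^2p=Q_0p+TQ_1p$ for $p\in P_0$, with complex $2\times2$ matrices $Q_0,Q_1$. For $b\in\mathfrak a$, the forms
$$G_k(p,p')=(p,T_bT^kp'),\qquad k=0,1,2,$$
on $P_0$ are Hermitian and determine $T_b$. They satisfy $G_2=G_0Q_0+G_1Q_1$.

The noncomplex part of $G_k$ is a multiple $j\lambda_k$ of the standard skew matrix. Hence $\lambda_0Q_0+\lambda_1Q_1$ is the scalar $\lambda_2$. Since some $T_b$ is not complex, $Q_0$ and $Q_1$ commute.

If they are not simultaneously diagonalizable, the characteristic polynomial of $T$ is $q^2$ with $q$ real. A common eigenvector then lies in $\ker q(T)=\operatorname{im}q(T)$. This space is isotropic, whereas $P_0$ is positive definite.

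So $P_0$ has a basis $p',p''$ killed by $q'(T),q''(T)$ respectively, where $q',q''$ are coprime monic quadratics. Suppose these are not real. As $p'$ and $p''$ are positive, each quadratic then has one nonreal root and one real root with a positive eigenvector. That gives signature $(3,1)$. Thus $q',q''$ are real, and $P=P'\perp P''$ is a graded decomposition with bases $(p',Tp')$ and $(p'',Tp'')$.

In these bases the diagonal blocks of $T_b$ are real. The off-diagonal entries of $G_0,G_1,G_2$ satisfy the recurrences given by both $q'$ and $q''$. So the off-diagonal block is $g_b\tau$, with $g_b\in\mathbb H$ and $\tau$ a fixed real matrix. It is invertible because $q',q''$ are coprime.

The imaginary part of the $P'$-block of $[T_b,T_c]$ is $g_b\bar g_c-g_c\bar g_b$ times an invertible real matrix, and it kills $p'$. Hence the $g_b$ are real multiples of one quaternion, and $\mathfrak a$ is defined over $\mathbb R$.

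*Now suppose that no such $T_a$ is cyclic.* View $P$ as a complex symplectic space of dimension 8. A general $T_a$ has an eigenspace of dimension at least 4. It meets $P_0$ trivially, so it projects onto $P_1$. The bilinear form defined by $[T_a,T_b]$ vanishes on it, and so $[T_a,T_b]=0$. Thus the $T_a$ generate a commutative algebra $A$ of selfadjoint operators.

Let $A'$ be a local factor of $A$, with maximal ideal $\mathfrak n$, acting on the summand $P'$. We claim that $\dim_{\mathbb R}A'\le\dim_{\mathbb H}P'$, with one exception.

- If the residue field is $\mathbb C$, then $A'$ acts faithfully on a complex symplectic space of dimension 2 or 4. Commuting selfadjoint operators there span at most 1 or 2 complex dimensions respectively.
- If the residue field is $\mathbb R$ and $N^2\ne0$ for some $N\in\mathfrak n$, then $P'$ is the orthogonal sum of a Jordan block of $N$ and at most a line. The selfadjoint nilpotent operators commuting with $N$ are real polynomials in $N$ plus, if the line is present, a term depending on one quaternion. Two of them commute only if these quaternions are proportional over $\mathbb R$.
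- If the residue field is $\mathbb R$ and $\mathfrak n^2=0$, then $L=\mathfrak nP'$ is isotropic. If $\dim L\le1$, then $\dim\mathfrak n\le\dim L$. The exception is $\dim L=2$.

Outside the exception, $\dim A\le4$. The compressions of $A$ to $P_0$ then span at most three traceless Hermitian matrices. These can be made complex, because $Sp(2)$ acts on such matrices as $SO(5)$. The $A$-module generated by the resulting complex form of $P_0$ is a graded complex form of $P$. So $\mathfrak a$ is not full.

In the exceptional case, $L$ is the graph of an isometry $P_0\cong P_1$. So $P=\mathbb R^{1,1}\otimes L$ and $T_a=t_a+\nu\otimes y_a$, with $\nu^2=0$ and $y_a$ Hermitian. These are the matrices of the tensor product $V(n-1)\otimes(V(1)\otimes\mathbb H^2)$. Hence $\langle\mathfrak a\rangle\subset\mathfrak{sl}(2)\times\mathfrak{so}(8)$, a proper subalgebra.

This proves (1.6) for the classical types. ∎

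## 4. Pairs of exceptional type

**(4.1)** We use the list of weighted diagrams in [Dynkin a] or [Collingwood–McGovern, §8.4]. The algebras $G_2,F_4,E_6,E_7,E_8$ have $2,7,9,23,26$ nonzero even orbits. For each of them, $m_k=\dim\mathfrak g_k-\dim\mathfrak g_{k+2}$ is read off from the diagram.

The following 29 have $m_2\le2$ and are excluded by (1.4)(4).

- $G_2$: the principal orbit.
- $F_4$: $\tilde A_2,\ B_3,\ F_4(a_1),\ F_4$.
- $E_6$: $D_4,\ D_5,\ E_6(a_1),\ E_6$.
- $E_7$: $D_4,\ A_5'',\ D_5,\ A_6,\ E_6(a_1),\ E_6,\ E_7(a_3),\ E_7(a_2),\ E_7(a_1),\ E_7$.
- $E_8$: $D_4,\ D_5,\ E_6(a_1),\ E_6,\ E_8(b_4),\ E_8(a_4),\ E_8(a_3),\ E_8(a_2),\ E_8(a_1),\ E_8$.

The orbit $(3A_1)''$ in $E_7$ is of Jordan type. This leaves 37 orbits.

Below we place $\mathfrak s$ in various subalgebras, always taken $*$-stable, and name its class in a classical factor by a partition. The identifications are checked by restricting the adjoint representation, using for instance
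$$F_4=B_4+16,\qquad E_6=F_4+26,\qquad E_7=D_6A_1+(32,2)=G_2C_3+(7,14),$$
$$E_8=D_8+128=E_7A_1+(56,2)=G_2F_4+(7,26).$$
The projection of $\mathfrak s$ to a factor $A_1$ is always onto.

**(4.2) Proposition.** *For $F_4(a_2)$, $E_7(a_4)$, $E_8(a_6)$ and $E_8(a_5)$ we have $\mathfrak g=\langle a\rangle$ for some $a\in W$.*

*Proof.* Here $m_0=0$, so there are only finitely many subalgebras $\langle a\rangle$. It suffices to show that $\mathfrak l=\langle W\rangle$ equals $\mathfrak g$.

We use the following symmetric decompositions $\mathfrak g=\mathfrak k\oplus\mathfrak p$. In each, $\mathfrak s$ is diagonal in a product $\mathfrak s_1\times\mathfrak s_2$ (or $\mathfrak s_1\times\mathfrak s_2\times\mathfrak s_3$), and $\mathfrak s_1$ is principal in $\mathfrak k_1$.

| orbit | $\mathfrak k$ | $\mathfrak k_1$ | $\mathfrak p$ under $\prod\mathfrak s_j$ |
|---|---|---|---|
| $F_4(a_2)$ | $C_3A_1$, $(6)$ | $\mathfrak{sp}(6)$ | $(V(9)+V(3))\otimes V(1)$ |
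| $E_7(a_4)$ | $D_6A_1$, $(9,3)$ | $\mathfrak{so}(9)$ | $(V(10)+V(4))\otimes V(1)\otimes V(1)$ |
| $E_8(a_6)$ | $D_8$, $(11,5)$ | $\mathfrak{so}(11)$ | $(V(15)+V(9)+V(5))\otimes V(3)$ |
| $E_8(a_5)$ | $D_8$, $(13,3)$ | $\mathfrak{so}(13)$ | $(V(21)+V(15)+V(11)+V(9)+V(3))\otimes V(1)$ |

The last summand of $\mathfrak p$ contains a $V(2)$. So $\mathfrak l$ contains it, as well as $\prod\mathfrak s_j$. If $\mathfrak l\supset\mathfrak k_1$, we are done, since $\mathfrak p$ is irreducible under $\mathfrak k_1\times\prod_{j>1}\mathfrak s_j$ and generates $\mathfrak g$.

By [Dynkin b] (see [LL, (7.3)]), no subalgebra lies strictly between $\mathfrak{sl}(2)$ and the orthogonal or symplectic algebra of $V(d)$, unless $d=6$. So otherwise $\mathfrak l\cap\mathfrak k_1=\mathfrak s_1$. In the last three rows, $\mathfrak l$ then misses the off-diagonal block of the orthogonal algebra, because this block is irreducible and generates $\mathfrak k_1$. Thus $\mathfrak s_1$ is an ideal of $\mathfrak l\cap\mathfrak k$.

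The involution is induced by the centre of the $SL(2)$ belonging to $\mathfrak s_2$. So $\mathfrak l\cap\mathfrak k$ has full rank in $\mathfrak l$, and $\mathfrak s_1$ is a root subalgebra of $\mathfrak l$. Its weights on $\mathfrak l$ are therefore at most 3, and 3 occurs only for a short root of $G_2$.

This excludes the two middle rows. In the other two, the ratio of the Dynkin indices of $\mathfrak s_1$ and $\mathfrak s_2$ would be 3. In fact it is 35 and 91 respectively. ∎

**(4.3)** Twelve more orbits are polarizable by (1.4)(2). In each row $\mathfrak k$ is a maximal subalgebra of the form $\langle a_0\rangle$, by (2.4), (4.2) or an earlier row. For a product of nonisomorphic factors, use Goursat's lemma.

| $\mathfrak g$ | orbit | $\mu(\mathfrak g)$ | $\mathfrak k$ and class | $\mu(\mathfrak k)$ |
|---|---|---|---|---|
| $G_2$ | $G_2(a_1)$ | 3 | $A_1A_1$ | 2 |
| $F_4$ | $F_4(a_3)$ | 6 | $B_4$, $(5,3,1)$ | 4 |
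| $E_6$ | $D_4(a_1)$ | 7 | $F_4$, $F_4(a_3)$ | 6 |
| $E_7$ | $A_2+3A_1$ | 14 | $D_6A_1$, $(3^3,1^3)$ | 10 |
| $E_7$ | $A_3+A_2+A_1$ | 12 | $D_6A_1$, $(5,3^2,1)$ | 8 |
| $E_7$ | $E_7(a_5)$ | 6 | $D_6A_1$, $(7,5)$ | 4 |
| $E_8$ | $2A_2$ | 22 | $D_8$, $(3^4,1^4)$ | 14 |
| $E_8$ | $D_4(a_1)+A_2$ | 20 | $D_8$, $(5,3^3,1^2)$ | 12 |
| $E_8$ | $A_4+A_2$ | 12 | $D_8$, $(5^2,3^2)$ | 8 |
| $E_8$ | $E_8(a_7)$ | 10 | $D_8$, $(7,5,3,1)$ | 6 |
| $E_8$ | $D_5+A_2$ | 7 | $E_7A_1$, $E_7(a_4)$ | 5 |
| $E_8$ | $E_8(b_6)$ | 4 | $D_8$, $(9,7)$ | 3 |

**(4.4)** *The orbit $A_2$ in $F_4,E_6,E_7,E_8$.* Here $\mathfrak g_4$ is a line and there are no higher degrees. A regular $\mathfrak{so}(8)$ with the class $(3^2,1^2)$ contains $\mathfrak g_4$, and is polarizable by (2.4).

Suppose $\mathfrak k=\langle\mathfrak a\rangle$ is proper and contains $\mathfrak g_4$. Then $\mathfrak s$ acts nontrivially on $\mathfrak k^\perp$, for otherwise $\mathfrak k$ would be an ideal. So there is a nonzero $b\in W(\mathfrak k^\perp)$. We have $[\mathfrak a,b]\subset\mathfrak k^\perp\cap\mathfrak g_4=0$. Thus $\mathfrak a$ can be enlarged until it generates $\mathfrak g$.

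*The orbit $2A_2$ in $E_7$.* Take $\mathfrak{so}(8)\subset\mathfrak{sl}(8)\subset E_7$ with the class $(3^2,1^2)$, and write $\mathfrak{so}(8)=\langle a\rangle$. Its complement is the sum of three nonisomorphic irreducible modules $N_i$ of dimension 35. Each has $m_2=5$ and $m_4=3$, so there is a nonzero $b_i\in W(N_i)$ commuting with $a$. Then $e$, $a$ and $b_1+b_2+b_3$ span an abelian subspace that generates $\mathfrak g$.

All 22 pairs of (1.6) are now accounted for. It remains to exclude 16 orbits.

**(4.5)** Fourteen of them are excluded by (1.4)(3). The last column lists the summands of $\mathfrak m=\mathfrak k^\perp$ that contain a $V(2)$.

| orbit | $\mathfrak g$ | $m_2$ | $\mathfrak k$ and class | summands |
|---|---|---|---|---|
| $E_6(a_3)$ | $E_6,E_7,E_8$ | 3 | $F_4$, $F_4(a_2)$ | none |
| $D_5(a_1)+A_1$ | $E_7$ | 7 | $G_2C_3$, principal and $(2^3)$ | none |
| $D_4+A_2$ | $E_8$ | 14 | $G_2F_4$, principal and $A_2$ | none |
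| $E_8(b_5)$ | $E_8$ | 4 | $G_2F_4$, $G_2(a_1)$ and principal | none |
| $D_7(a_1)$ | $E_8$ | 4 | $D_8$, $(11,3,1^2)$ | none |
| $2A_2$ | $E_6$ | 8 | $\mathfrak{sl}(2)^2$, principal in $A_2A_2$ | six $V(2)\otimes V(2)$ |
| $A_4$ | $E_6,E_7,E_8$ | 5, 7, 11 | $\mathfrak{sl}(2)^2$, principal in $B_2B_2\subset D_5$ | $V(4)\otimes V(4)$ and 2, 4, 8 copies of $V(3)\otimes V(3)$ |
| $A_6$ | $E_8$ | 5 | $\mathfrak{sl}(2)^2$, principal in $B_3B_3\subset D_7$ | three $V(6)\otimes V(6)$ |
| $(A_3+A_1)''$ | $E_7$ | 10 | $C_3\subset G_2C_3$, $(4,2)$ | seven $\mathfrak{sl}(6)/\mathfrak{sp}(6)$ |
| $A_4+A_2$ | $E_7$ | 6 | $\mathfrak{so}(8)\subset\mathfrak{sl}(8)$, $(5,3)$ | the three triality conjugates of $\mathfrak{sl}(8)/\mathfrak{so}(8)$ |

Every summand $N$ listed has $m_0=m_2=1$. So it suffices to check that $\operatorname{ad}a$ is nonzero on $N^{\mathfrak s}$ for general $a\in W(\mathfrak k)$, and nonzero on $W(N)$ for all $a\in W(\mathfrak k)\setminus\mathbb Re$.

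For $N=V(i)\otimes V(i)$ with $i\ge2$, a vector killed by $e$ and $a$ is a highest weight vector for both factors. It has degree $2i>2$, which proves both statements.

In the last two rows we use (2.1) for the sequence $(1,1)$ over $\mathbb C$. The space $W(N)$ is spanned by the element $b$ with $u_b=i$ and $x_b=0$. It equals $[\mathfrak c,a]$ when $u_a\ne0$. By (R0) and (R1), $[a,b]=0$ forces $u_a=0$ and $x_a^0=x_a^1$, that is, $a\in\mathbb Re$. The class $(5,3)$ is invariant under triality, so the conjugate modules behave in the same way.

**(4.6)** *The orbit $D_4(a_1)$ in $E_7$ and $E_8$.* We use the triality model of the compact form [Barton–Sudbery, §4.3]:
$$\mathfrak{so}(8)\oplus\operatorname{Tri}(\mathbb A)\oplus\bigoplus_{k\in\mathbb Z/3}(\mathbb O\otimes\mathbb A)_k,\qquad\mathbb A=\mathbb H\text{ or }\mathbb O.$$
The bracket of $p\otimes x$ in summand $k+1$ with $q\otimes y$ in summand $k+2$ is $\overline{pq}\otimes\overline{xy}$ in summand $k$.

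Here $\mathfrak s\subset\mathfrak{so}(8)$ has the class $(5,3)$, so each copy of $\mathbb O$ is $V(4)+V(2)$. Thus $W=W(\mathfrak{so}(8))\oplus\mathbb A^3$.

The product of the highest weight vectors of two of the $V(2)$'s is nonzero. Indeed, the half-spin modules are $V(3)\otimes V(1)$, and Clifford multiplication by the first vector is the raising operator on $V(1)$. This does not kill the highest weight vector of $V(2)\subset V(3)\otimes V(1)$.

So if $a,b\in W$ commute and have components $x_k,y_k\in\mathbb A$, then
$$\lambda_k(a)y_k-\lambda_k(b)x_k+\overline{x_{k+1}y_{k+2}-y_{k+1}x_{k+2}}=0\tag{c}$$
for certain real linear forms $\lambda_k$.

Let $\mathfrak a$ be abelian. If two of the three components vanish on $\mathfrak a$, then $\langle\mathfrak a\rangle$ is proper. Otherwise choose $a\in\mathfrak a$ with, say, $x_1,x_2\ne0$. Using $C$, make $x_1,x_2$ real, and choose a subfield $\mathbb C\subset\mathbb A$ containing $x_3$.

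By (c), the components of $(y_1,y_2,y_3)$ orthogonal to $\mathbb C$ are killed by
$$\Lambda=\begin{pmatrix}\lambda_1(a)&\bar x_3&-x_2\\-x_3&\lambda_2(a)&x_1\\x_2&-x_1&\lambda_3(a)\end{pmatrix}.$$
We have $\operatorname{Im}\det\Lambda=-2x_1x_2\operatorname{Im}x_3$. So if $x_3$ is not real, all $y_k$ lie in $\mathbb C$.

If $x_3$ is real, then $\Lambda$ kills $(\operatorname{Im}y_k)_k$. It has rank at least 2, because two of its minors add up to $-2x_1x_2$. So $\operatorname{Im}y_k=t_k\iota(b)$, with $t$ a fixed real vector in $\ker\Lambda$ and $\iota(b)$ imaginary. If $t\ne0$, then $t_{k+1}t_{k+2}\ne0$ for some $k$, as no column of $\Lambda$ vanishes.

Equation (c) for $b,b'\in\mathfrak a$ then puts $[\iota(b),\iota(b')]$ in the span of $1,\iota(b),\iota(b')$, to which it is orthogonal. Hence all $\iota(b)$ are proportional, and again all components lie in one copy of $\mathbb C$.

In either case $\mathfrak a$ and $\mathfrak s$ are fixed by a nontrivial automorphism of $\mathbb A$, so $\langle\mathfrak a\rangle\ne\mathfrak g$. This completes the proof of (1.6). ∎

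## 5. Geometric examples

**(5.1) Theorem.** *A classical simple Lie algebra is a factor of the complexified Néron–Severi Lie algebra of a projective manifold if and only if it is not $\mathfrak{sl}(3)$, $\mathfrak{sl}(5)$ or $\mathfrak{sl}(7)$. There is a projective sixfold on which each of $G_2$, $F_4$ and $E_6$ is a factor of the Lie algebra generated by a set of ample classes.*

Necessity is (1.7). Powers of elliptic curves give $\mathfrak{sl}(2m)$ and $\mathfrak{sp}(2m)$, and rational surfaces give the orthogonal algebras [LL, §§3–4]. In the two remaining constructions we determine the image of the Lie algebra on an invariant subspace $V\subset H(X)$. By semisimplicity, this image is a product of simple factors.

**(5.2)** *The algebras $\mathfrak{sl}(8+k)$, $k\ge1$.* Let $E$ be an elliptic curve with complex multiplication and $Y=E^2\times\mathbb P^1$. Let $X$ be the blow-up of $Y$ along $k$ disjoint curves $E\times\{\text{point}\}$. Put $V=\bigoplus_pH^{p+1,p}(X)$.

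Then $V=V_8\oplus Q$, where $V_8$ comes from $Y$ and $Q$ has a basis $q_1,\dots,q_k$ coming from the curves. The classes from $Y$ generate $\mathfrak{sl}(4)\times\mathfrak{sl}(2)$. This acts trivially on $Q$, and on $V_8$ as $\mathbb C^4\otimes\mathbb C^2$.

The $j$-th exceptional divisor acts by an element of $V_8\otimes q_j^*\oplus V_8^*\otimes q_j$ with both components nonzero. Since $V_8$ is irreducible and not selfdual, the image of the Néron–Severi Lie algebra contains both summands. These generate $\mathfrak{sl}(V)$.

**(5.3)** *The algebras $G_2$, $F_4$, $E_6$.* Let $E$ be the elliptic curve with automorphism group $\mu_6$. Put $A=E^3$ and $Y=A\times A$. The graphs $Z_\gamma\subset Y$ of the six elements $\gamma\in\mu_6$ meet pairwise transversally in finitely many points.

Blow up these points, with total exceptional divisor $D_0$. Then blow up the disjoint strict transforms of the $Z_\gamma$, with exceptional divisors $D_\gamma$. Call the result $X$.

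For large $N$, the class $\xi=-\sum D_\gamma-ND_0$ is ample over $Y$. Let $b\in\mathfrak b=H^{1,1}(A,\mathbb R)$ act on $H(X)$ as $p_1^*b+p_2^*b$. The space $\mathfrak b$ consists of the Hermitian $3\times3$ matrices. Let $\mathfrak b'$ be the subspace of scalar matrices, or of real symmetric matrices, or all of $\mathfrak b$. In each case $\mathfrak a=\mathfrak b'+\mathbb R\xi$ is spanned by ample classes.

Let $\mu_6$ act through the second factor of $Y$. Let $V$ be the part of $\bigoplus_pH^{p+2,p}(X)$ on which it acts by $\gamma\mapsto\gamma^3$. If $\Omega$ spans $H^{3,0}(A)$, the blow-up formula gives
$$V=V'\otimes\Omega\ \oplus\ V''D\ \oplus\ V''D^2,$$
$$V'=\bigoplus_pH^{p,p+1}(A),\qquad V''=H^{2,0}(A)\oplus H^{3,1}(A).$$
Here $\omega D^k$ stands for $\sum\gamma^3\omega D_\gamma^k$.

An element $b$ acts as $b$ on $V'$ and as $2b$ on $V''$. The factor 2 disappears when we rescale $H^{3,1}(A)$. For the Lie algebra $\mathfrak{sl}(6)$ generated by $\mathfrak b$, we have $V'=\wedge^2\mathbb C^6$ and $V''=\wedge^5\mathbb C^6$.

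The class $D_0$ acts trivially on $V$. So do the Chern classes of the normal bundles, as they are supported on $D_0$. Up to nonzero constants, $\xi$ therefore acts by
$$V'\otimes\Omega\xrightarrow{\ \Omega\wedge\ }V''D\xrightarrow{\ 1\ }V''D^2\xrightarrow{\ \bar\Omega\wedge\ }V'\otimes\Omega .$$

Compare this with the decompositions
$$E_6=\mathfrak{sl}(6)\times\mathfrak{sl}(2)\ \oplus\ \wedge^3\mathbb C^6\otimes V(1),\qquad 27=\wedge^2\mathbb C^6\oplus\wedge^5\mathbb C^6\otimes V(1).$$
Let $e_2$ be the raising operator of $\mathfrak{sl}(2)$. Let $\xi_3$ be the tensor product of a vector of top degree in $\wedge^3\mathbb C^6$ with a lowest weight vector of $V(1)$.

Then $e_2+\xi_3$ acts by the same three arrows, up to nonzero constants. Indeed, each outer arrow is determined up to a scalar by its degree and its equivariance under $SL(3)\times SL(3)$. The constants are matched by rescaling the summands and $\xi_3$. So we may identify $V$ with the 27-dimensional module and $\xi$ with $e_2+\xi_3$.

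The three choices of $\mathfrak b'$ generate $\mathfrak k=\mathfrak{sl}(2)$, $\mathfrak{sp}(6)$, $\mathfrak{sl}(6)$. The top vector generates a $\mathfrak k$-module $N_{\mathfrak k}$ of dimension $4$, $14$, $20$ respectively. The image $\mathfrak l$ of our Lie algebra lies in
$$\mathfrak k\times\mathfrak{sl}(2)\oplus N_{\mathfrak k}\otimes V(1),$$
which is $G_2$, $F_4$, $E_6$ respectively.

In the first case $\mathfrak l$ is semisimple with $\dim\mathfrak l_2\ge2$, and it is not $\mathfrak{sl}(3)$ by (1.7). If it were proper, it would be $\mathfrak{sl}(2)\times\mathfrak{sl}(2)$. Then $\mathfrak a\otimes\mathbb C$ would contain a long root vector, whose square is zero on $V$. But $(b+t\xi)^2$ is nonzero on $V'\otimes\Omega$ if $b$ is a nonzero scalar matrix, and $\xi^2\ne0$. So $\mathfrak l=G_2$.

In the other two cases $\mathfrak l$ contains this $G_2$ and $\mathfrak b'$. Hence it contains $\mathfrak k\times\mathfrak{sl}(2)$ and $\xi_3$, and so equals $F_4$ or $E_6$. ∎

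**(5.4) Question.** Is every pair in (1.6) a factor of the Lie algebra generated by a set of ample classes on a projective manifold? If the grading is disregarded, only $E_7$ and $E_8$ remain undecided.
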